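\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{openproblem}{Open problem}

\title[Polytopes with few vertices in the cube]{On polytopes with few vertices and large volume in the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52A27; Secondary 52A22, 52B11, 94A34.}
\keywords{Approximation by polytopes, $0/1$ polytopes, volume threshold, rate-distortion, half-space depth.}

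\begin{document}

\begin{abstract}
Let $N_n(\delta)$ be the least number of points of $[0,1]^n$ whose convex hull has volume at least $\delta\in(0,1)$. Dyer, F\"uredi and McDiarmid showed in 1992 that the base of the exponential growth of $N_n(\delta)$ lies between $1.188$ and $2/\sqrt e=1.213\ldots$. We close this gap and determine $N_n(\delta)$ up to a constant factor. In particular,
\[N_n(1/2)\asymp n^{3/2}(2/\sqrt e)^n,\]
and no choice of points saves more than a constant factor over random vertices of the cube.

We prove the corresponding result for the Cartesian powers of every polytope, where the exponent is the value of a rate-distortion problem. For the cube we also find the exact exponential rates of the largest volume below the threshold and of the smallest missed volume above it.
\end{abstract}

\maketitle

\section{Introduction}
For positive integers $n$ and $N$, let
\[
V_n(N):=\max\{\vol(\conv S):\ S\subset[0,1]^n,\ |S|\le N\}
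\]
be the largest volume of a polytope with at most $N$ vertices in the unit cube. We consider the problem of finding, for fixed $0<\delta<1$, the order of growth of
\[
N_n(\delta):=\min\{N:\ V_n(N)\ge\delta\}.
\]
For the Euclidean ball, estimates of this kind were proved by Elekes~\cite{E} and by B\'ar\'any and F\"uredi~\cite{BF} in their work on the complexity of computing volumes.

The case of the cube goes back to Dyer, F\"uredi and McDiarmid~\cite{DFM}. They proved that the expected volume of the convex hull of $N$ random vertices of the cube tends to $0$ if $N\le(2/\sqrt e-\eps)^n$ and to $1$ if $N\ge(2/\sqrt e+\eps)^n$. For arbitrary points they used Elekes' covering of a polytope by balls, which gives a smaller base. Together, their results show that for large $n$
\begin{equation}\label{eq:old}
1.188^n\le N_n(\delta)\le(2/\sqrt e+o(1))^n,\qquad 2/\sqrt e=1.2130\ldots .
\end{equation}
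Thresholds for random points have since been studied for many other distributions; see, for instance, \cite{GG,FPT,BGP}. The covering by balls was extended to neighbourhoods of convex hulls in~\cite[Theorem~2.3]{HNUW}. To our knowledge, however, the gap in~\eqref{eq:old} has remained open, so that it was not known whether well-chosen points can be exponentially more efficient than random vertices.

We show that they gain at most a constant factor. Let $\Phi$ be the standard normal distribution function, and write $a_n\asymp b_n$ if $a_n/b_n$ stays between two positive constants.

\begin{theorem}\label{thm:cube}
For every fixed $\delta\in(0,1)$,
\[
N_n(\delta)\asymp n^{3/2}\left(\frac2{\sqrt e}\right)^n\exp\bigl(\sigma_0\Phi^{-1}(\delta)\sqrt n\bigr),
\qquad
\sigma_0=\frac{\sqrt{21-2\pi^2}}6=0.1871\ldots .
\]
In particular, $N_n(\delta)^{1/n}\to2/\sqrt e$.
\end{theorem}

The cube is a power of a segment, and the segment may be replaced by any polytope $K\subset\R^d$, $d\ge1$, with non-empty interior. Let $\mu$ be the uniform probability measure on $K$, and let $\mu_n=\mu^{\otimes n}$. Define $V_n(K,N)$ and $N_n(K,\delta)$ as above, with $K^n$ and $\mu_n$ in place of the cube and its volume. The growth rate is now given by a rate-distortion problem in which the reconstruction is required to be unbiased:
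\begin{equation}\label{eq:kappa}
\kappa(K):=\inf\{I(X;Y):\ X\sim\mu,\ Y\text{ is a vertex of }K,\ \E(Y\mid X)=X\},
\end{equation}
where $I$ denotes mutual information.

\begin{theorem}\label{thm:general}
For every such $K$ there are a probability distribution $\nu$ on the vertices of $K$ and constants $\sigma,C>0$ with the following property. For $n,N\ge1$, let $P_N$ be the convex hull of $N$ independent points with law $\nu^{\otimes n}$, and put
\[
\tau:=\frac{\log N-\kappa(K)n-\frac32\log n}{\sigma\sqrt n}.
\]
Then
\[
\Phi(\tau)-\frac C{\sqrt n}\le\E\,\mu_n(P_N)\le V_n(K,N)\le\Phi(\tau)+\frac C{\sqrt n}.
\]
\end{theorem}

\begin{corollary}\label{cor:general}
For fixed $K$ and $\delta\in(0,1)$,
\[
N_n(K,\delta)\asymp n^{3/2}\exp\bigl(\kappa(K)n+\sigma\Phi^{-1}(\delta)\sqrt n\bigr).
\]
The least $N$ with $\E\,\mu_n(P_N)\ge\delta$ has the same order.
\end{corollary}

The distribution $\nu$ and the constant $\sigma$ are described in Section~\ref{sec:info}. To bound the volume of an arbitrary polytope we replace Elekes' balls by sets derived from the dual of~\eqref{eq:kappa}. This gives the correct exponent. The correct power of $n$ requires two further facts: a two-dimensional concentration estimate for each of these sets, and the observation that a typical point of a polytope is an average of many vertices with small weights. Our argument does not identify the constant factor.

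\begin{openproblem}
Does $N_n(1/2)\,n^{-3/2}(\sqrt e/2)^n$ converge, and do random vertices attain the limit?
\end{openproblem}

Far from the threshold the error term in Theorem~\ref{thm:general} hides the size of $V_n(N)$ or of $1-V_n(N)$. For the cube we treat this range separately. Let $H(x)=-x\log x-(1-x)\log(1-x)$ be the binary entropy, and set
\begin{align*}
B_n(L)&:=\Bigl\{x\in(0,1)^n:\ \sum_{i=1}^n\bigl(\log2-H(x_i)\bigr)\le L\Bigr\},\\
J(R)&:=\sup_{s\in\R}\Bigl(sR-\log\int_0^1e^{s(\log2-H(x))}\,dx\Bigr).
\end{align*}

\begin{proposition}\label{prop:rates}
There is an absolute constant $C$ such that, for all $n\ge2$ and $N\ge1$,
\begin{equation}\label{eq:sandwich}
\vol B_n(\log N-Cn^{2/3})\le V_n(N)\le\vol B_n(\log N).
\end{equation}
Consequently, for $N=\lceil e^{Rn}\rceil$,
\begin{align*}
V_n(N)&=e^{-n(J(R)+o(1))}&&\text{if }0<R<\log(2/\sqrt e),\\
1-V_n(N)&=e^{-n(J(R)+o(1))}&&\text{if }\log(2/\sqrt e)<R<\log2.
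\end{align*}
\end{proposition}

Section~\ref{sec:info} solves the problem~\eqref{eq:kappa}. Section~\ref{sec:upper} contains the bound for arbitrary polytopes. In Section~\ref{sec:random} we obtain the matching bound for random vertices and complete the proofs of Theorems~\ref{thm:cube} and~\ref{thm:general} and of Corollary~\ref{cor:general}. Proposition~\ref{prop:rates} is proved in Section~\ref{sec:rates}.

\section{The rate-distortion problem}\label{sec:info}

\subsection{Setup}
All logarithms are natural. The letters $c,C$ denote positive constants which depend only on $K$ and may change from line to line. For probability vectors $r,\nu$ we write $D(r\|\nu)=\sum_jr_j\log(r_j/\nu_j)\ge0$, where $0\log0=0$.

Let $w_1,\ldots,w_m$ be the vertices of $K$. We shall use the following property.
\begin{equation}\label{eq:corner}
\text{If $r$ is a probability vector and $\textstyle\sum_jr_jw_j\to w_k$, then $r_k\to1$.}
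\end{equation}
Indeed, there is an affine function $\ell$ which vanishes at $w_k$ and is at least $1$ at the other vertices, and $1-r_k\le\ell(\sum_jr_jw_j)$.

Given a probability vector $\nu=(\nu_1,\ldots,\nu_m)$ with positive entries, put
\[
\Lambda(\theta):=\log\sum_j\nu_je^{\ip\theta{w_j}},\qquad\theta\in\R^d.
\]
It is a standard fact about exponential families that $\nabla\Lambda$ is a diffeomorphism from $\R^d$ onto $\inter K$; see~\cite[Chapter~9]{BN}. Denote its inverse by $x\mapsto\theta(x)$. For $x\in\inter K$ and $u\in K$, define
\begin{align*}
p_j(x)&:=\nu_je^{\ip{\theta(x)}{w_j}-\Lambda(\theta(x))},\\
f(x)&:=\ip{\theta(x)}x-\Lambda(\theta(x)),\\
t_u(x)&:=\ip{\theta(x)}{u-x}.
\end{align*}
Thus $p(x)$ is a distribution on the vertices with mean $x$, the function $f$ is the Legendre transform of $\Lambda$, and
\begin{equation}\label{eq:likelihood}
\frac{p_j(x)}{\nu_j}=e^{f(x)+t_{w_j}(x)}.
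\end{equation}
If $r$ is any distribution on the vertices with mean $x$, then $\sum_jr_jt_{w_j}(x)=0$, and hence
\begin{equation}\label{eq:pythagoras}
D(r\|\nu)=f(x)+D(r\|p(x)).
\end{equation}
In particular, $f(x)=D(p(x)\|\nu)$. With $M:=\max_j\log(1/\nu_j)$ it follows that
\begin{equation}\label{eq:bounded}
0\le f\le M,\qquad t_u\le M\quad(u\in K).
\end{equation}
Finally, $\nabla f(x)=\theta(x)$, and $\nabla^2f(x)$ is the inverse of the covariance matrix of $p(x)$. Since $K$ is bounded, all eigenvalues of $\nabla^2f$ are at least $c$.

\subsection{Balanced weights}
Call $\nu$ \emph{balanced} if $\int p_j\,d\mu=\nu_j$ for every $j$. The next lemma adapts to~\eqref{eq:kappa} the classical duality of rate-distortion theory and the updating step of Blahut~\cite{Be,Bl}. The squared-error form of this duality was applied to a geometric covering problem in~\cite[Section~4]{ABPR}. The constraint $\E(Y\mid X)=X$ also underlies the dual quantization of Pag\`es and Wilbertz~\cite{PW}.

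\begin{lemma}\label{lem:balanced}
A balanced $\nu$ exists. For every balanced $\nu$ we have $\kappa(K)=\int f\,d\mu$ and
\begin{equation}\label{eq:dual}
\int e^{f+t_u}\,d\mu\le1\qquad\text{for all }u\in K.
\end{equation}
\end{lemma}

\begin{proof}
Write $f_\nu$ for $f$, and let $G(\nu)=\int f_\nu\,d\mu$. By~\eqref{eq:pythagoras}, $f_\nu(x)$ is the minimum of $D(r\|\nu)$ over all $r$ with mean $x$. Therefore $|f_\nu-f_{\nu'}|\le\max_j|\log(\nu_j/\nu_j')|$, and $G$ is continuous. By~\eqref{eq:corner}, each $w_j$ has a neighbourhood, independent of $\nu$, in which $p_j\ge1/2$ and so
\[
f_\nu\ge\tfrac12\log(1/\nu_j)-\log m.
\]
As $f_\nu\ge0$ everywhere, $G(\nu)\to\infty$ when $\min_j\nu_j\to0$. Hence $G$ attains its minimum at some $\nu$ with positive entries. Put $\nu_j'=\int p_j\,d\mu$. Then
\[
G(\nu')\le\int D(p(x)\|\nu')\,d\mu(x)=G(\nu)-D(\nu'\|\nu),
\]
which forces $\nu'=\nu$.

Now let $\nu$ be balanced. By~\eqref{eq:likelihood}, the integral in~\eqref{eq:dual} equals $1$ when $u$ is a vertex. It is convex in $u$, so~\eqref{eq:dual} follows.

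The choice $\Prob(Y=w_j\mid X=x)=p_j(x)$ is admissible in~\eqref{eq:kappa} and has $I(X;Y)=\int f\,d\mu$. Consider any other admissible choice $r_j(x)$, and let $\pi_j=\int r_j\,d\mu$. The relative entropy of the probability measure $r_j(x)\,d\mu(x)$ with respect to the probability measure $\pi_je^{f(x)+t_{w_j}(x)}\,d\mu(x)$ is non-negative. This says that
\[
I(X;Y)\ge\int\sum_jr_j(f+t_{w_j})\,d\mu=\int f\,d\mu.\qedhere
\]
\end{proof}

From now on we fix a balanced $\nu$ and put
\[
\kappa:=\kappa(K),\qquad\sigma^2:=\int(f-\kappa)^2\,d\mu.
\]
Since $f$ is strictly convex, $\sigma>0$. For $x=(x_1,\ldots,x_n)\in\inter K^n$ and $v=(v_1,\ldots,v_n)\in K^n$, let
\[
F(x):=\sum_{i=1}^nf(x_i),\qquad T_v(x):=\sum_{i=1}^nt_{v_i}(x_i)=\ip{\nabla F(x)}{v-x}.
\]
The function $F$ plays the role of the tilted information in the second-order theory of lossy compression~\cite{KV}.

We recall the Berry--Esseen theorem: if $\xi_1,\ldots,\xi_n$ are independent and centered, with total variance $s^2>0$, then the distribution function of $s^{-1}\sum_i\xi_i$ differs from $\Phi$ by at most $s^{-3}\sum_i\E|\xi_i|^3$. In particular,
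\begin{equation}\label{eq:BE}
\left|\mu_n(F\le L)-\Phi\left(\frac{L-\kappa n}{\sigma\sqrt n}\right)\right|\le\frac C{\sqrt n}
\qquad\text{for all }L\in\R.
\end{equation}

\section{The volume of an arbitrary polytope}\label{sec:upper}
In this section we prove the upper bound in Theorem~\ref{thm:general}. We first estimate the contribution of a single point $v\in K^n$, and then add these contributions over the vertices of a polytope.

\subsection{The contribution of one point}
We need Esseen's concentration inequality~\cite{Es} in the plane. If a random vector in $\R^2$ has characteristic function $\psi$, and $0<\eta\le1$, then the probability that it lies in any given translate of $[0,1]^2$ is at most an absolute constant times
\begin{equation}\label{eq:esseen}
\eta^{-2}\int_{[-\eta,\eta]^2}|\psi(s)|\,ds.
\end{equation}
We write $a_+=\max(a,0)$.

\begin{lemma}\label{lem:one}
For all $n\ge1$, $v\in K^n$ and $L\in\R$,
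\[
\int_{\{F\ge L\}}(1+T_v)_+^2\,d\mu_n\le\frac{Ce^{-L}}n.
\]
\end{lemma}

\begin{proof}
For $u\in K$, let $Z_u\in(0,1]$ be the integral in~\eqref{eq:dual}, and define a probability measure by
\[
d\mu^u=Z_u^{-1}e^{f+t_u}\,d\mu.
\]
Let $\xi_u$ be the random vector $(f,t_u)$ under $\mu^u$. By~\eqref{eq:bounded}, the functions $|t_u|^ke^{f+t_u}$, $0\le k\le3$, are bounded uniformly in $u$. By dominated convergence, $Z_u$, the covariance matrix of $\xi_u$, and $\E|\xi_u|^3$ are continuous functions of $u\in K$.

We claim that the covariance matrix is non-singular. Write $u=\sum_j\gamma_jw_j$ as a convex combination, and choose $k$ with $\gamma_k>0$. By~\eqref{eq:likelihood}, $t_u\le M+\gamma_k\log p_k$. By~\eqref{eq:corner}, this tends to $-\infty$ as $x$ approaches a vertex other than $w_k$. So $t_u$ is unbounded, whereas $f$ is bounded and non-constant. Both functions are continuous on $\inter K$, where $\mu^u$ has a positive density. Hence no non-trivial linear combination of them is almost surely constant, as claimed.

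Since $K$ is compact, the eigenvalues of the covariance matrices are bounded below and the third moments are bounded above. Taylor's formula therefore gives $c>0$ and $\eta\in(0,1]$ such that
\[
|\E e^{\mathrm i\ip s{\xi_u}}|\le e^{-c|s|^2}\qquad\text{for all }u\in K,\ s\in[-\eta,\eta]^2.
\]
Under $Q=\mu^{v_1}\otimes\dots\otimes\mu^{v_n}$, the vector $(F,T_v)$ is a sum of $n$ independent vectors of this kind. By~\eqref{eq:esseen}, it falls in any translate of the unit square with $Q$-probability at most $C/n$.

Since $Z_u\le1$, we have $d\mu_n\le e^{-F-T_v}\,dQ$. Summing over the squares $[L+a,L+a+1)\times[b-1,b)$, for integers $a,b\ge0$, we obtain
\[
\int_{\{F\ge L\}}(1+T_v)_+^2\,d\mu_n
\le\frac Cn\sum_{a,b\ge0}(1+b)^2e^{-L-a-b+1}\le\frac{Ce^{-L}}n.\qedhere
\]
\end{proof}

\subsection{Summation over the vertices}
Every $x\in\conv S\cap\inter K^n$ satisfies $T_v(x)\ge0$ for some $v\in S$. A union bound based on this fact alone would lose a factor of $n$. The following lemma recovers it.

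\begin{lemma}\label{lem:spread}
Let $S\subset K^n$ be finite and $P=\conv S$. Outside a set of $\mu_n$-measure at most $24/n$, every $x\in P$ is a convex combination $x=\sum_{v\in S}\lambda_vv$ with
\[
\sum_{v\in S}\lambda_v^2\le\frac{12}n.
\]
\end{lemma}

\begin{proof}
We may assume that $P$ has non-empty interior. Triangulate $P$ using only points of $S$ as vertices. Each full-dimensional simplex has $k=dn+1>n$ vertices. The barycentric coordinates of a uniform point of this simplex are distributed as $E_j/(E_1+\dots+E_k)$, where the $E_j$ are independent exponential variables of mean $1$. We have $\Var E_j=1$, $\E E_j^2=2$ and $\Var E_j^2=20$. By Chebyshev's inequality,
\[
\Prob\Bigl(\sum_jE_j<\frac k2\Bigr)\le\frac4k,\qquad\Prob\Bigl(\sum_jE_j^2>3k\Bigr)\le\frac{20}k.
\]
Outside these two events the sum of the squares of the coordinates is at most $12/k$. It remains to sum over the simplices.
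\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:general}]
Let $S\subset K^n$ with $|S|\le N$, and let $P=\conv S$. Suppose that $x\in\inter K^n$ has a representation as in Lemma~\ref{lem:spread}. Then $\sum_v\lambda_vT_v(x)=0$, so the Cauchy--Schwarz inequality gives
\[
1\le\Bigl(\sum_{v\in S}\lambda_v\bigl(1+T_v(x)\bigr)_+\Bigr)^2\le\frac{12}n\sum_{v\in S}\bigl(1+T_v(x)\bigr)_+^2.
\]
Integrate this over all such $x$ with $F(x)\ge L$. By Lemmas~\ref{lem:one} and~\ref{lem:spread},
\[
\mu_n(P)\le\mu_n(F\le L)+\frac{24}n+\frac{CNe^{-L}}{n^2}.
\]
For $L=\log N-\frac32\log n$ the last term is $C/\sqrt n$, and~\eqref{eq:BE} yields $\mu_n(P)\le\Phi(\tau)+C/\sqrt n$.
\end{proof}

\section{Random vertices}\label{sec:random}
The half-space depth of $x$ with respect to $\nu^{\otimes n}$ is
\[
q(x):=\inf\{\nu^{\otimes n}(\Pi):\ \Pi\text{ is a closed half-space containing }x\}.
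\]
It suffices here to consider the half-spaces
\begin{equation}\label{eq:halfspace}
\Pi=\{v:\ \ip a{v-x}\ge0\},\qquad a=(a_1,\ldots,a_n)\in(\R^d)^n\setminus\{0\}.
\end{equation}
Hayakawa, Lyons and Oberhauser~\cite{HLO} proved, for an arbitrary distribution on $\R^k$, that a point of depth $q>0$ belongs to the convex hull of $N\ge3k/q$ independent samples with probability greater than $1-2^{-k}$. In our setting this reads
\begin{equation}\label{eq:HLO}
Nq(x)\ge3dn\quad\Longrightarrow\quad\Prob(x\in P_N)>1-2^{-dn}.
\end{equation}

\subsection{Two estimates for the depth}
Lower bounds for the depth by exponential tilting are due, for the cube, to Dyer, F\"uredi and McDiarmid~\cite{DFM}. They were refined for points near the center by means of the Berry--Esseen theorem in~\cite{BP,GGM}. We follow this method. We need a rough bound at every point and a sharp bound at a typical point of $K^n$.

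\begin{lemma}\label{lem:rough}
For all $n\ge2$ and $x\in\inter K^n$, we have $q(x)\ge\exp(-F(x)-Cn^{2/3})$.
\end{lemma}

\begin{proof}
Let $\Pi$ be as in~\eqref{eq:halfspace}. For each $i$, round the entries of $p(x_i)$ down to multiples of $1/n$, and give the remaining mass to a vertex $w_j$ which maximizes $\ip{a_i}{w_j}$. Call the resulting distribution $r^{(i)}$. Its entries are multiples of $1/n$ and differ from those of $p(x_i)$ by at most $m/n$. Hence
\begin{equation}\label{eq:rounding}
D(r^{(i)}\|\nu)\le f(x_i)+\frac{C\log n}n.
\end{equation}

Let $Y=(Y_1,\ldots,Y_n)$ have independent components with laws $r^{(i)}$. Put $A_i=\ip{a_i}{Y_i-\E Y_i}$ and $A=\sum_iA_i$. By construction $\ip a{\E Y}\ge\ip ax$, so $A\ge0$ implies $Y\in\Pi$. Every value of $A_i$ has probability at least $1/n$, and therefore $A_i^2\le n\,\E A_i^2$. It follows that
\[
\E A^4\le\sum_i\E A_i^4+3(\E A^2)^2\le(n+3)(\E A^2)^2.
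\]
Since $\E A=0$, the H\"older and Cauchy--Schwarz inequalities give
\[
(\E A^2)^3\le(\E|A|)^2\,\E A^4=4(\E A_+)^2\,\E A^4\le4\,\Prob(A\ge0)\,\E A^2\,\E A^4.
\]
Thus $\Prob(Y\in\Pi)\ge1/(4n+12)$. This also holds when $A$ vanishes identically.

Next, let $W=\sum_i\log\bigl(r^{(i)}(Y_i)/\nu(Y_i)\bigr)$. The summands lie in $[-\log n,M]$, and $\E W\le F(x)+C\log n$ by~\eqref{eq:rounding}. By Hoeffding's inequality, for a sufficiently large constant $C_0$ and all $n\ge2$,
\[
\Prob(W>\E W+C_0n^{2/3})\le\exp\left(-\frac{2C_0^2n^{1/3}}{(M+\log n)^2}\right)\le\frac1{8n+24}.
\]
Consequently,
\[
\nu^{\otimes n}(\Pi)\ge\E\bigl(e^{-W}\mathbf 1_{\{Y\in\Pi\}}\bigr)\ge\frac{\exp(-F(x)-C\log n-C_0n^{2/3})}{8n+24},
\]
which proves the lemma.
\end{proof}

Let $b=\nabla\Lambda(0)$ be the mean of $\nu$; it is the only point with $\theta(b)=0$. Fix a closed Euclidean ball $B(z,2\rho)\subset(\inter K)\setminus\{b\}$ with $\rho>0$, and put $\beta=\mu(B(z,\rho))/4$. Call $x\in\inter K^n$ \emph{regular} if at least $2\beta n$ of its components lie in $B(z,\rho)$. By Chebyshev's inequality,
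\begin{equation}\label{eq:regular}
\mu_n(\{x:\ x\text{ is not regular}\})\le C/n.
\end{equation}

\begin{lemma}\label{lem:sharp}
For all sufficiently large $n$ and every regular $x$, we have $q(x)\ge ce^{-F(x)}/\sqrt n$.
\end{lemma}

\begin{proof}
Let $\Pi$ be as in~\eqref{eq:halfspace}, and consider the curve
\[
y(s)=\bigl(\nabla\Lambda(sa_1),\ldots,\nabla\Lambda(sa_n)\bigr)\in\inter K^n,\qquad s\ge0.
\]
As $s\to\infty$, we have $\ip a{y(s)}\to\max_{v\in K^n}\ip av>\ip ax$. So there is a least $s\ge0$ for which $y:=y(s)$ belongs to $\Pi$. Either $s=0$ or $y\in\partial\Pi$, and in both cases
\[
\ip{\nabla F(y)}{x-y}=s\ip a{x-y}=0.
\]
The lower bound on $\nabla^2f$ now gives
\begin{equation}\label{eq:convex}
F(x)\ge F(y)+c|x-y|^2.
\end{equation}
If $|x-y|^2>\beta\rho^2n$, then~\eqref{eq:convex} and Lemma~\ref{lem:rough} show that, for large $n$,
\[
\nu^{\otimes n}(\Pi)\ge q(y)\ge e^{-F(x)}.
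\]

Suppose instead that $|x-y|^2\le\beta\rho^2n$. Then $|x_i-y_i|>\rho$ for at most $\beta n$ indices, so at least $\beta n$ of the $y_i$ lie in $B(z,2\rho)$. In particular $s>0$, and a point $v\in K^n$ lies in $\Pi$ exactly when $T_v(y)\ge0$.

Let $Y_i$ be independent with laws $p(y_i)$, and put $T=\sum_it_{Y_i}(y_i)$. The summands are centered. By~\eqref{eq:likelihood} and~\eqref{eq:bounded},
\[
\E|t_{Y_i}(y_i)|^3\le\sum_jp_j(y_i)\bigl(|\log p_j(y_i)|+M\bigr)^3\le C.
\]
The variance of the $i$-th summand is $\ip{\nabla^2\Lambda(\theta(y_i))\theta(y_i)}{\theta(y_i)}$. This is a continuous function of $y_i$, and it is positive on $B(z,2\rho)$. Hence $cn\le\Var T\le Cn$. By the Berry--Esseen theorem, there is a constant $h$, depending only on $K$, such that for large $n$
\[
\Prob(0\le T\le h)\ge\Phi\left(\frac h{\sqrt{\Var T}}\right)-\frac12-\frac C{\sqrt n}\ge\frac1{\sqrt n}.
\]
Using~\eqref{eq:likelihood} and~\eqref{eq:convex}, we conclude that
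\[
\nu^{\otimes n}(\Pi)=e^{-F(y)}\,\E\bigl(e^{-T}\mathbf 1_{\{T\ge0\}}\bigr)\ge\frac{e^{-F(x)-h}}{\sqrt n}.\qedhere
\]
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:general}]
The inequality $\E\,\mu_n(P_N)\le V_n(K,N)$ holds by definition. By enlarging $C$, we may assume that $n$ is large. Put $L=\log N-\frac32\log n$. By Lemma~\ref{lem:sharp}, there is a constant $C_1$ such that $Nq(x)\ge3dn$ for every regular $x$ with $F(x)\le L-C_1$. Fubini's theorem, together with \eqref{eq:HLO} and~\eqref{eq:regular}, gives
\[
\E\,\mu_n(P_N)\ge\mu_n(F\le L-C_1)-\frac Cn-2^{-dn}.
\]
Since $\Phi$ is Lipschitz, the right-hand side is at least $\Phi(\tau)-C/\sqrt n$ by~\eqref{eq:BE}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
Let $\zeta=\Phi^{-1}(\delta)$. For fixed $t\in\R$, take
\[
N=\bigl\lceil n^{3/2}\exp(\kappa n+\sigma\zeta\sqrt n+t)\bigr\rceil.
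\]
Since $\kappa>0$, the rounding is negligible, and
\[
\Phi(\tau)=\delta+\frac{t\,\Phi'(\zeta)+o(1)}{\sigma\sqrt n}.
\]
Choose $t_0>C\sigma/\Phi'(\zeta)$, with $C$ from Theorem~\ref{thm:general}. For large $n$, the choice $t=t_0$ gives $\E\,\mu_n(P_N)>\delta$, and the choice $t=-t_0$ gives $V_n(K,N)<\delta$. Both assertions follow, because $\E\,\mu_n(P_N)\le V_n(K,N)$ and $V_n(K,N)$ is non-decreasing in $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
For $K=[0,1]$ we have $p(x)=(1-x,x)$. Thus $\nu=(1/2,1/2)$ is balanced and $f=\log2-H$. Differentiating the beta integral gives
\begin{gather*}
\int_0^1x\log x\,dx=-\frac14,\qquad\int_0^1x^2\log^2x\,dx=\frac2{27},\\
\int_0^1x(1-x)\log x\log(1-x)\,dx=\frac{37}{108}-\frac{\pi^2}{36}.
\end{gather*}
Hence $\int_0^1H=1/2$ and $\int_0^1H^2=5/6-\pi^2/18$, so that
\[
\kappa=\log2-\frac12,\qquad\sigma^2=\frac7{12}-\frac{\pi^2}{18}=\sigma_0^2.
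\]
The theorem now follows from Corollary~\ref{cor:general}.
\end{proof}

\section{Volumes away from the threshold}\label{sec:rates}
The cube is invariant under coordinate reflections. Averaging a polytope over these reflections gives a bound with no additive error.

\begin{proof}[Proof of Proposition~\ref{prop:rates}]
Translate the cube so that $K=[-1/2,1/2]$. Then $\Lambda(\theta)=\log\cosh(\theta/2)$, and $B_n(L)$ becomes $\{x\in\inter K^n:F(x)\le L\}$.

Let $P=\conv S$, where $S\subset K^n$ and $|S|\le N$. For $\eps\in\{-1,1\}^n$ write $\eps v=(\eps_1v_1,\ldots,\eps_nv_n)$, and form the Minkowski average
\[
\overline P:=2^{-n}\sum_{\eps}\eps P\subset K^n.
\]
By the Brunn--Minkowski inequality, $\vol P\le\vol\overline P$. Let $x\in\overline P$ and $a\in\R^n$. Taking $\eps$ uniformly at random and applying Jensen's inequality, we get
\[
\ip ax\le\E\max_{v\in S}\ip a{\eps v}
\le\log\sum_{v\in S}\prod_{i=1}^n\cosh(a_iv_i)
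\le\log N+\sum_{i=1}^n\Lambda(a_i).
\]
If $x$ is interior to the cube, the choice $a_i=\theta(x_i)$ gives $F(x)\le\log N$. This proves the upper bound in~\eqref{eq:sandwich}.

For the lower bound, let $L=\log N-C_2n^{2/3}$. If the constant $C_2$ is large enough, then by Lemma~\ref{lem:rough} every closed half-space $\Pi$ meeting $B_n(L)$ satisfies
\[
N\nu^{\otimes n}(\Pi)\ge(n+1)^2.
\]
Half-spaces in $\R^n$ have VC dimension $n+1$. By the Sauer--Shelah lemma, they cut out at most $(2^n+1)^{n+1}\le2^{(n+1)^2}$ different subsets of the vertices of the cube. The probability that $N$ random vertices all avoid some closed half-space meeting $B_n(L)$ is therefore at most $(2/e)^{(n+1)^2}<1$. By the separation theorem, there are at most $N$ vertices whose convex hull contains $B_n(L)$. This proves~\eqref{eq:sandwich}.

Finally, under the uniform measure $F$ is a sum of $n$ independent copies of a random variable with mean $\kappa=\log(2/\sqrt e)$ and support $[0,\log2]$. Its rate function $J$ is finite and continuous on $(0,\log2)$. If $L_n/n\to R$, then Cram\'er's theorem~\cite[Theorem~2.2.3]{DZ} gives $\vol B_n(L_n)=e^{-n(J(R)+o(1))}$ for $0<R<\kappa$, and $1-\vol B_n(L_n)=e^{-n(J(R)+o(1))}$ for $\kappa<R<\log2$. Applying this to both sides of~\eqref{eq:sandwich} completes the proof.
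\end{proof}

\section*{AI use disclosure}
The proofs and the text of this paper were produced by an AI system.

\end{document}
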